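\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,amsfonts,fullpage,ytableau}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\lis}{lis}
\DeclareMathOperator{\lds}{lds}
\DeclareMathOperator{\Inc}{Inc}
\newcommand{\ul}[1]{\underline{#1}}

\begin{document}
\pagestyle{plain}
\ytableausetup{mathmode,boxsize=1.2em,centertableaux}

\title{Walks on partitions and a short proof of a conjecture of Guo and Poznanovi\'c}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Bloom and Saracino, conjectured by Guo and Poznanovi\'c, on the longest northeast and southeast chains in 01-fillings of moon polyominoes with at most one 1 in each column. We encode these fillings by walks on partitions. The chain lengths can be read off from the walk, and the set of walks depends only on the row lengths of the polyomino. The only tool is Thomas and Yong's switching operation on increasing tableaux, and we prove every property of it that we use.
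\end{abstract}

\section{Introduction}\label{sec:intro}

The aim of this paper is to simplify the proof, due to Bloom and Saracino \cite{BS}, of a conjecture of Guo and Poznanovi\'c (\cite{GP}, Conjecture 15). We begin with the definitions needed to state it. The proof is completed in Section~\ref{sec:proof}.

A \emph{moon polyomino} is a finite set $M$ of boxes of the square grid such that no row or column of $M$ has a gap and, of any two columns, one meets every row that the other meets. It is a \emph{stack polyomino} if all its rows start in the same column. In this paper a \emph{filling} of $M$ always means a 01-filling with at most one 1 in each column. A \emph{ne chain} is a sequence of 1's, each strictly to the right of and strictly above the one before, all lying in a single rectangle contained in $M$. Replacing ``above'' by ``below'' defines a \emph{se chain}. Let $N(M;n;ne=u,se=v)$ count the fillings of $M$ that have exactly $n$ 1's, a longest ne chain of length $u$, and a longest se chain of length $v$.

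\begin{thm}[Bloom and Saracino]\label{thm:moon}
If the moon polyominoes $M$ and $M'$ have the same multiset of row lengths, then for all positive integers $n,u,v$,
$$N(M;n;ne=u,se=v)=N(M';n;ne=u,se=v).$$
\end{thm}

We first explain where the simplification comes from. Bloom and Saracino change one polyomino into another by carrying a column from one end of a rectangle to the other. To do this they must control the longest increasing and decreasing subsequences of a word in every interval of values (its \emph{RID data}) and also in every interval of positions (its \emph{CID data}). The second task is the difficult one, and for it they develop new versions of the RSK correspondence and of Knuth equivalence.

We never move a column. Instead we read a single polyomino from its tallest column outward, through a sequence of rectangles that grow wider and shorter. Each rectangle comes from the previous one by adding a column on the left or right, or by removing the top or bottom row. Since no column is ever removed, CID data play no role. We store the RID data of the current rectangle in an increasing tableau and record how its shape changes. The point is that \emph{the possible records are the same for left as for right, and the same for top as for bottom}. The fillings of $M$ therefore correspond to a set of walks on partitions that depends only on the heights of the columns. We neither use nor reprove the results of \cite{BS} on CID data.

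In Section~\ref{sec:tools} we show that switching preserves RID data. In Section~\ref{sec:steps} we deduce one bijection for removing a row and one for adding a column, and in Section~\ref{sec:proof} we compose them. No outside result is needed in these sections.

We end the introduction with an account of earlier work and of what we borrow from it. Chen, Deng, Du, Stanley and Yan \cite{CDDSY} studied crossings and nestings by inserting and deleting entries of a tableau and recording its shapes, and Krattenthaler \cite{Kr} extended their results to fillings of Ferrers boards. Rubey \cite{Ru} proved invariance theorems for moon polyominoes by moving rows and columns. Dauvergne \cite{Da} gave a version of the classical RSK correspondence for moon polyominoes that is based, as our bijection is, on exhausting the polyomino by a sequence of rectangles.

To control strict chains in both directions at once, Chen, Guo and Pang \cite{CGP} used the Hecke insertion of \cite{BKSTY} to encode linked partitions, which are fillings of a staircase, by vacillating Hecke tableaux. Our walks are made of the same kinds of steps as theirs. Guo and Poznanovi\'c \cite{GP} proved Theorem~\ref{thm:moon} for stack polyominoes. The work closest to ours is that of Guo and Li \cite{GL}, who reproved the stack case by using Hecke growth diagrams and jeu de taquin to encode a filling by partitions along the border. What we add is the two-sided encoding that covers all moon polyominoes, together with a short derivation from first principles.

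Switching and K-infusion are due to Thomas and Yong \cite{TY}; see also \cite{BuS}. Lemma~\ref{lem:invariance} is a form of their theorem on longest increasing subsequences (\cite{TY}, Theorem 6.1), and Lemma~\ref{lem:infusion} rests on the symmetry behind their infusion involution (\cite{TY}, Theorem 3.1). Theorem~\ref{thm:add} plays the role of Hecke insertion. Its proof uses their Pieri fillings (\cite{TY}, Section 5), and a similar count of fillings of strips occurs in Section 3.2 of \cite{BS}.

\section{Tools from K-theoretic jeu de taquin}\label{sec:tools}

\subsection{RID data of a tableau}

We draw partitions in English notation, with box $(i,j)$ in the $i$th row from the top and the $j$th column from the left. A \emph{corner} of $\lambda$ is a box whose removal leaves a partition. Skew shapes are \emph{convex}: a skew shape that contains $(i,j)$ and $(i',j')$, where $i\le i'$ and $j\le j'$, contains the rectangle they span.

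A \emph{tableau} over a finite totally ordered alphabet is an assignment of letters to the boxes of a skew shape that increases strictly along rows and down columns. Not every letter has to occur. Note that the boxes whose entries lie in a given interval of the alphabet again form a skew shape. For a finite, possibly empty, integer interval $I$, we write $\Inc_I(\nu/\mu)$ for the set of tableaux of shape $\nu/\mu$ over $I$. We denote the transpose of $T$ by $T^*$.

\begin{definition}
For a tableau $T$ and an integer interval $J$, let $\lis_J(T)$ be the greatest length of a sequence of boxes of $T$ whose entries lie in $J$ and strictly increase, and whose \emph{column} indices strictly increase. Define $\lds_J(T)$ in the same way using \emph{row} indices, so that $\lds_J(T)=\lis_J(T^*)$. We write $T\sim_I U$ if
$$\lis_J(T)=\lis_J(U)\quad\text{and}\quad \lds_J(T)=\lds_J(U)\quad\text{for every interval } J\subseteq I.$$
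\end{definition}

For a letter $x$, let $Tx$ be the tableau obtained by placing a new box containing $x$ strictly northeast of all the boxes of $T$. Similarly, $xT$ has the new box strictly southwest of $T$. We regard a word $w$ as the tableau in which each letter is northeast of the one before. Then $\lis_J(w)$ and $\lds_J(w)$ are the lengths of the longest strictly increasing and strictly decreasing subsequences of $w$ with letters in $J$.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[(a)] If $\lambda$ is a partition and $T\in\Inc_I(\lambda)$, then $\lambda$ has $\lis_I(T)$ columns and $\lds_I(T)$ rows.
\item[(b)] If $T\sim_I U$ and $x\in I$, then $Tx\sim_I Ux$ and $xT\sim_I xU$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the first row and the first column of $T$ are longest sequences. In (b), the new box does not affect $\lis_J$ or $\lds_J$ if $x\notin J$. If $x\in J$, then
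\begin{align*}
\lis_J(Tx)&=\max\{\lis_J(T),\ 1+\lis_{J\cap(-\infty,x)}(T)\},\\
\lds_J(Tx)&=\max\{\lds_J(T),\ 1+\lds_{J\cap(x,\infty)}(T)\}.
\end{align*}
Hence $Tx\sim_I Ux$. The other claim follows because $(xT)^*=T^*x$.
\end{proof}

\subsection{Switching}

\begin{definition}
For distinct letters $a$ and $b$, the \emph{switch} $s_{a,b}$ simultaneously replaces by $b$ each $a$ that shares an edge with a $b$, and replaces by $a$ each $b$ that shares an edge with an $a$.
\end{definition}

Switches involving four distinct letters commute, since they inspect and alter disjoint sets of boxes.

\begin{lemma}\label{lem:switch}
Suppose that $a$ and $b$ are consecutive letters of the alphabet. Then $s_{a,b}$ is a bijection from the tableaux of a given shape to the tableaux of that shape over the alphabet in which the order of $a$ and $b$ is reversed. Its inverse is again $s_{a,b}$.
\end{lemma}

\begin{proof}
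Consider two adjacent boxes of a tableau. If both entries lie in $\{a,b\}$, then they are different and the switch exchanges them. Otherwise their relative order does not change, because $a$ and $b$ are consecutive. So the result is a tableau for the new order. A box with entry in $\{a,b\}$ changes exactly when it is adjacent to another such box. The set of such boxes is preserved, so a second switch undoes the first.
\end{proof}

\begin{lemma}\label{lem:invariance}
Let $T$ be a tableau over an integer interval $I$ together with one extra letter $\bullet$, which immediately precedes $k\in I$ in the order. Then $T'=s_{\bullet,k}(T)$ satisfies $T'\sim_I T$.
\end{lemma}

\begin{proof}
Fix an interval $J\subseteq I$ and a sequence of boxes attaining $\lis_J(T)$. We will find such a sequence of the same length in $T'$. The switch disturbs no integer other than $k$. So we may assume that the sequence contains a $k$, say in box $(i,j)$, and that $T'$ has no $k$ in column $j$ to use in its place. Then $(i,j)$ is adjacent to a $\bullet$ in $T$. Since $\bullet<k$, this $\bullet$ is above or to the left, and a $\bullet$ above would have become a $k$ in column $j$. Thus $(i-1,j)$ does not contain $\bullet$ in $T$, while $(i,j-1)$ contains $\bullet$ in $T$ and $k$ in $T'$.

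We can now replace $(i,j)$ by $(i,j-1)$, unless the preceding box of the sequence lies in column $j-1$. Suppose it does, and let $a$ be its entry. Since $a<\bullet$, that box is strictly above row $i$. By convexity $(i-1,j)$ belongs to the shape, and its entry $z$ in $T$ satisfies $a<z<k$. As $z\ne\bullet$, it is an integer in $J$ and is unchanged in $T'$. In this case we replace $(i,j)$ by $(i-1,j)$. This proves that $\lis_J(T')\ge\lis_J(T)$.

For the opposite inequality, rotate $T'$ through $180^\circ$ and reverse the order of its alphabet. This gives a tableau in which $\bullet$ again immediately precedes $k$. The operation commutes with the switch and preserves $\lis_J$ (read each sequence backward), so the argument above gives $\lis_J(T)\ge\lis_J(T')$. Transposing gives the result for $\lds_J$.
\end{proof}

\subsection{K-infusion}

\begin{lemma}\label{lem:infusion}
Let $\nu$ be a partition and let $K$ and $I$ be finite integer intervals. There is a bijection
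$$\bigsqcup_{\alpha\subseteq\nu}\Inc_K(\alpha)\times\Inc_I(\nu/\alpha)\ \longrightarrow\ \bigsqcup_{\mu\subseteq\nu}\Inc_I(\mu)\times\Inc_K(\nu/\mu),\qquad (A,B)\mapsto(B',A'),$$
such that $A'\sim_K A$ and $B'\sim_I B$.
\end{lemma}

\begin{proof}
Make the two alphabets disjoint by coloring $K$ red and $I$ blue. The domain is then the set of tableaux of shape $\nu$ for the order in which all red letters precede all blue letters, and the codomain is the corresponding set with blue preceding red. Switch the largest red letter past the blue letters, one at a time, then do the same with the next largest red letter, and so on. By Lemma~\ref{lem:switch} this is a bijection from the domain to the codomain.

While one red letter is moving, it forms an interval of the current order together with the blue letters. The boxes containing these letters therefore form a skew shape, and Lemma~\ref{lem:invariance} applies there with the red letter as $\bullet$. Hence $B'\sim_I B$.

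We could instead switch the smallest blue letter past all the red letters, then the next smallest, and so on. Both schedules use each red--blue switch once. In both, each red letter meets the blue letters in increasing order, and each blue letter meets the red letters in decreasing order. So any two switches that the schedules perform in opposite orders involve four distinct letters, and they commute. The two schedules thus have the same result. Applying Lemma~\ref{lem:invariance} to the second, with the moving blue letter as $\bullet$, gives $A'\sim_K A$.
\end{proof}

For example, with the red letters underlined, the switches that have an effect in the first schedule are shown below.
\begin{equation}\label{eq:example}
\begin{ytableau}\ul1&\ul2&1\\ 1&3\\ 2\end{ytableau}
\ \to\
\begin{ytableau}\ul1&1&\ul2\\ 1&3\\ 2\end{ytableau}
\ \to\
\begin{ytableau}1&\ul1&\ul2\\ \ul1&3\\ 2\end{ytableau}
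\ \to\
\begin{ytableau}1&\ul1&\ul2\\ 2&3\\ \ul1\end{ytableau}
\ \to\
\begin{ytableau}1&3&\ul2\\ 2&\ul1\\ \ul1\end{ytableau}
\end{equation}

\section{Removing rows and adding columns}\label{sec:steps}

Rows of a polyomino will correspond to letters. Removing a row will thus remove a letter from one end of the alphabet, and adding a nonempty column will attach a letter to one end of a word. We record these operations by the following steps.

\begin{definition}
A \emph{down step} from a partition $\lambda$ removes a set of corners of $\lambda$, possibly the empty set. An \emph{up step} from $\lambda$ does exactly one of three things: it adds a box so as to form a new partition, it stays at $\lambda$ and selects one corner, or it stays at $\lambda$ and selects nothing. A step of the last kind is \emph{idle}. Selecting different corners gives different steps.
\end{definition}

\subsection{Removing a row}

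\begin{thm}\label{thm:remove}
Let $\lambda$ be a partition, and let $J$ be obtained from a nonempty interval $I$ by removing either its largest or its smallest element. There is a bijection $T\mapsto(\sigma,T')$ from $\Inc_I(\lambda)$ to the set of pairs in which $\sigma$ is a down step from $\lambda$ to some $\mu$ and $T'\in\Inc_J(\mu)$. It satisfies $T'\sim_J T$.
\end{thm}

\begin{proof}
Let $a$ be the removed element. The set $\Inc_{\{a\}}(\lambda/\mu)$ has one element if $\lambda/\mu$ consists of corners of $\lambda$, and is empty otherwise. So if $a=\max I$, we simply erase the $a$'s from $T$. If $a=\min I$, split $T$ into the part $A$ containing $a$ and the remaining part $B$, apply Lemma~\ref{lem:infusion} to $(A,B)$ with the alphabets $\{a\}$ and $J$, and then erase the $a$'s.
\end{proof}

\subsection{Adding a column}

\begin{thm}\label{thm:add}
Let $\lambda$ be a partition. There is a bijection $(T,x)\mapsto(\sigma,T')$ from $\Inc_I(\lambda)\times I$ to the set of pairs in which $\sigma$ is a non-idle up step from $\lambda$ to some $\mu$ and $T'\in\Inc_I(\mu)$. It satisfies $T'\sim_I Tx$. There is also a bijection between the same two sets that satisfies $T'\sim_I xT$.
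\end{thm}

\begin{proof}
Let $k$ be the number of columns of $\lambda$, let $K=[1,k]$, and let $\nu=(k+1,\lambda_1,\lambda_2,\ldots)$. The tableaux in $\Inc_I(\nu/(k))$ are exactly the tableaux $Tx$ with $T\in\Inc_I(\lambda)$ and $x\in I$.

Call a tableau over $K$ \emph{flat} if it has $\lis_K=k$ and $\lds_K\le1$. By Lemma~\ref{lem:basic}(a), the only flat tableau whose shape is a partition is the single row $A$ with entries $1,\ldots,k$. The bijection of Lemma~\ref{lem:infusion} preserves both statistics, so it restricts to a bijection from the pairs $(A,Tx)$ onto the pairs $(T',A')$ with $T'\in\Inc_I(\mu)$ and $A'$ flat of shape $\nu/\mu$. Moreover $T'\sim_I Tx$. It remains to match the flat tableaux of shape $\nu/\mu$ with the non-idle up steps from $\lambda$ to $\mu$.

If $\lds_K(A')\le1$, then $A'$ has at most one box in each column. In such a skew shape, the lower of two boxes in different rows is the one farther left, by convexity. It follows that $A'$ is flat if and only if it has at most one box in each column, its entries weakly increase from left to right, and all of $1,\ldots,k$ occur.

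Now $\nu$ is $\lambda$ with one extra box at the foot of each of the columns $1,\ldots,k+1$. A flat tableau of shape $\nu/\mu$ has at most one box in each column, which forces $\mu\supseteq\lambda$. It has at least $k$ boxes, which forces $|\mu/\lambda|\le1$. This leaves two cases.

\medskip
\noindent\textbf{Case 1:} $\mu$ is $\lambda$ with one box added.
\medskip

Every such partition $\mu$ is contained in $\nu$, and $\nu/\mu$ consists of $k$ boxes in different columns. There is exactly one flat tableau, which reads $1,\ldots,k$ from left to right. We match it with the step that adds the box.

\medskip
\noindent\textbf{Case 2:} $\mu=\lambda$.
\medskip

There are $k+1$ boxes, so the entries must read $1,\ldots,j,j,\ldots,k$ for some $j\in K$, with the two $j$'s in columns $j$ and $j+1$. This is a tableau exactly when those two boxes lie in different rows, that is, when column $j$ of $\lambda$ ends in a corner. We match it with the step that selects this corner.

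\medskip
This gives the first bijection. For the second, apply the first to $(T^*,x)$ and transpose both the resulting step and the resulting tableau. This works because transposition takes up steps to up steps and $(T^*x)^*=xT$.
\end{proof}

The computation \eqref{eq:example} illustrates Case 2, with $\lambda=(2,1)$ and $x=1$. The flat tableau reads $\ul1,\ul1,\ul2$, so the step selects the corner in the first column.

\section{Proof of the conjecture of Guo and Poznanovi\'c}\label{sec:proof}

Let $M$ be a moon polyomino with $p$ columns, and number its rows from bottom to top. Let $c_p$ be the shorter of its two outermost columns, breaking a tie arbitrarily. A row that meets $c_p$ meets both outermost columns, and hence meets every column. Remove $c_p$, choose $c_{p-1}$ from what remains in the same way, and continue. Then $c_j$ is the leftmost or rightmost column of $M_j=c_1\cup\cdots\cup c_j$, and the intervals $I_j$ of rows met by the $c_j$ satisfy
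$$I_1\supseteq I_2\supseteq\cdots\supseteq I_p\supseteq I_{p+1}:=\emptyset.$$
Put $h_j=|I_j|$, and let $R_j$ be the rectangle formed by the boxes of $M_j$ in the rows $I_j$. Every rectangle in $M$ lies in some $R_j$: take the largest $j$ for which it meets $c_j$.

\begin{definition}
Let $h=(h_1,\ldots,h_p)$. An \emph{$h$-walk} is a sequence of steps from the empty partition to the empty partition that consists of one up step followed by $h_j-h_{j+1}$ down steps, for $j=1,\ldots,p$ in turn. We write $\lambda^{(j)}$ for the partition reached by the $j$th up step.
\end{definition}

\begin{thm}\label{thm:walks}
There is a bijection from the fillings of $M$ to the $h$-walks such that, for each $j$,
\begin{enumerate}
\item[(a)] $c_j$ contains no 1 if and only if the $j$th up step is idle;
\item[(b)] the lengths of the longest ne and se chains in $R_j$ are, respectively, the number of columns and the number of rows of $\lambda^{(j)}$.
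\end{enumerate}
\end{thm}

\begin{proof}
For a filling $F$ of $M_j$, let $w(F)$ be the word that lists the row numbers of its 1's from left to right. We build the walk one step at a time, keeping track of the number $j$ of columns added so far and of a current interval $I$ of rows. At every stage we maintain the following statement.

\begin{quote}
There is a bijection $F\mapsto(W,T)$, with $T\sim_I w(F)$, from the fillings of $M_j$ to the set of all pairs in which $W$ is a sequence of steps from $\emptyset$ with the pattern of ups and downs prescribed so far, and $T\in\Inc_I(\lambda)$ for the endpoint $\lambda$ of $W$.
\end{quote}

We start with $j=0$ and $I=I_1$, where $F$, $W$ and $T$ are all empty.

Suppose that the statement holds for $M_{j-1}$ with $I=I_j$. A filling of $M_j$ consists of a filling of $M_{j-1}$ together with either no 1 in $c_j$ or a 1 in some row $x\in I$. If there is no 1, we append the idle step to $W$ and keep $T$. Otherwise the word $w$ becomes $wx$ or $xw$, according as $c_j$ is on the right or the left. We apply the corresponding bijection of Theorem~\ref{thm:add} to $(T,x)$, append $\sigma$ to $W$, and replace $T$ by $T'$. By Lemma~\ref{lem:basic}(b), the statement now holds for $M_j$ with $I=I_j$. At this moment $T$ has shape $\lambda^{(j)}$, and the longest ne and se chains in $R_j$ have lengths $\lis_I(w(F))$ and $\lds_I(w(F))$. So (a) holds by construction, and (b) follows from Lemma~\ref{lem:basic}(a).

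Next we shrink $I$ from $I_j$ to $I_{j+1}$ by removing $h_j-h_{j+1}$ endpoints one at a time, say those at the top first. Each time we apply Theorem~\ref{thm:remove}, append $\sigma$ to $W$, and replace $T$ by $T'$. This preserves the statement.

At the end $M_p=M$ and $I=\emptyset$. The only tableau over the empty alphabet is the empty one, so the pairs $(W,T)$ are just the $h$-walks.
\end{proof}

For example, take the following filling, in which the columns from left to right are $c_4,c_1,c_2,c_3,c_5$ and $h=(4,4,3,2,1)$.
$$\begin{ytableau}
\none&{}&{}\\
1&{}&{}&1\\
{}&1&{}&{}&1\\
\none&{}&1&{}
\end{ytableau}$$
Writing $c_j$ for the addition of a column and $-i$ for the removal of row $i$, the successive tableaux are
\begin{gather*}
\emptyset\ \xrightarrow{\,c_1\,}\ \ytableaushort{2}\ \xrightarrow{\,c_2\,}\ \ytableaushort{1,2}\ \xrightarrow{\,-4\,}\ \ytableaushort{1,2}\ \xrightarrow{\,c_3\,}\ \ytableaushort{13,2}\ \xrightarrow{\,-1\,}\ \ytableaushort{23}\\[4pt]
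\xrightarrow{\,c_4\,}\ \ytableaushort{23,3}\ \xrightarrow{\,-3\,}\ \ytableaushort{2}\ \xrightarrow{\,c_5\,}\ \ytableaushort{2}\ \xrightarrow{\,-2\,}\ \emptyset.
\end{gather*}
The walk is the sequence of their shapes, with the last up step selecting the only corner.

\begin{proof}[Proof of Theorem~\ref{thm:moon}]
Every chain in $M$ lies in some $R_j$. By Theorem~\ref{thm:walks}, therefore, $N(M;n;ne=u,se=v)$ is the number of $h$-walks with exactly $n$ non-idle up steps in which the greatest number of columns of any $\lambda^{(j)}$ is $u$ and the greatest number of rows is $v$. This number depends on $M$ only through $h$. Since the intervals $I_j$ are nested, $h_j$ is the number of rows of $M$ of length at least $j$. So $h$ is determined by the multiset of row lengths.
\end{proof}

\begin{remark}
Each maximal rectangle of $M$ is one of the $R_j$, and $R_j$ has width $j$ and height $h_j$. Passing from $M$ to $M'$ through the $h$-walks thus gives an explicit bijection that, like the one in \cite{BS}, preserves both chain lengths in every maximal rectangle. Transposing all the steps of a walk gives a bijective proof that $N(M;n;ne=u,se=v)=N(M;n;ne=v,se=u)$, a symmetry proved in \cite{CGP} for linked partitions.
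\end{remark}

\begin{thebibliography}{99}

\bibitem{BS} J.~S. Bloom and D.~Saracino, Strictly increasing and decreasing sequences in subintervals of words and a conjecture of Guo and Poznanovi\'c, arXiv:2204.05259.

\bibitem{BKSTY} A.~S. Buch, A.~Kresch, M.~Shimozono, H.~Tamvakis and A.~Yong, Stable Grothendieck polynomials and K-theoretic factor sequences, \emph{Math. Ann.} 340 (2008), 359--382.

\bibitem{BuS} A.~S. Buch and M.~J. Samuel, K-theory of minuscule varieties, arXiv:1306.5419.

\bibitem{CDDSY} W.~Y.~C. Chen, E.~Y.~P. Deng, R.~R.~X. Du, R.~P. Stanley and C.~H. Yan, Crossings and nestings of matchings and partitions, \emph{Trans. Amer. Math. Soc.} 359 (2007), 1555--1575.

\bibitem{CGP} W.~Y.~C. Chen, P.~L. Guo and S.~X.~M. Pang, Vacillating Hecke tableaux and linked partitions, arXiv:1405.3849.

\bibitem{Da} D.~Dauvergne, Hidden invariance of last passage percolation and directed polymers, arXiv:2002.09459.

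\bibitem{GL} T.~Guo and G.~Li, Hecke growth diagrams, and maximal increasing and decreasing sequences in fillings of stack polyominoes, arXiv:2408.16211.

\bibitem{GP} T.~Guo and S.~Poznanovi\'c, Hecke insertion and maximal increasing and decreasing sequences in fillings of stack polyominoes, \emph{J. Combin. Theory Ser. A} 176 (2020); arXiv:1911.07799.

\bibitem{Kr} C.~Krattenthaler, Growth diagrams, and increasing and decreasing chains in fillings of Ferrers shapes, \emph{Adv. in Appl. Math.} 37 (2006), 404--431.

\bibitem{Ru} M.~Rubey, Increasing and decreasing sequences in fillings of moon polyominoes, \emph{Adv. in Appl. Math.} 47 (2011), 57--87.

\bibitem{TY} H.~Thomas and A.~Yong, A jeu de taquin theory for increasing tableaux, with applications to K-theoretic Schubert calculus, \emph{Algebra Number Theory} 3 (2009), 121--148; arXiv:0705.2915.

\end{thebibliography}

\end{document}
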